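\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\bs}{\backslash}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Existential closedness with derivatives]{Existential closedness with derivatives for products of compact hyperbolic curves}
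\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove existential closedness theorems with derivatives, for any number of equations, for the uniformization of a product of pairwise incommensurable compact hyperbolic curves. They give a converse to the Ax-Schanuel theorem with derivatives. The main step shows that every broad subvariety of a product of jet bundles meets the product of their real leaves in a Zariski dense set.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
The Ax-Schanuel theorem with derivatives was proved for mixed period mappings by Chiu \cite{C}, and for Fuchsian uniformizers by Bl\'azquez-Sanz, Casale, Freitag, and Nagloo \cite{BCFN}. It bounds from above the dimension of the intersection of an algebraic variety with the set of jets of a period mapping. The existential closedness problem, which is the first application listed in \cite{C}, asks for the converse: if no dimension count forbids it, the intersection should be non-empty, and in fact Zariski dense.

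For the $j$-function this was conjectured by Aslanyan and Kirby \cite{AK}. The version without derivatives was recently proved by Aslanyan \cite{A}, with $j$ extended to both half-planes. The version with derivatives was proved for one equation in one unknown by Aslanyan, Eterovi\'c, and Mantova \cite{AEM}.

Systems with derivatives present a new difficulty. Solutions are usually found near the boundary of the half-plane. There the graph of a uniformizer converges to algebraic curves, so the limiting equations are algebraic. The graph of the $2$-jet converges instead to a real family of transcendental curves. One must show that an algebraic variety of high codimension meets a product of such families, and that it does so outside any given proper subvariety. In this paper we prove this for compact curves which are pairwise incommensurable, and we deduce existential closedness with derivatives in any number of unknowns.

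\subsection{Statement of results}
Let $X_1,\dots,X_n$ be compact Riemann surfaces of genus at least two, with uniformizations $\pi_i:\HH\to X_i=\Gamma_i\bs\HH$. Two such curves are \emph{commensurable} if they have a common finite \'etale cover. For example, Shimura curves attached to distinct indefinite quaternion division algebras over $\mathbb Q$ are incommensurable. As in \cite{A}, we extend $\pi_i$ to $\CC\setminus\RR$ by $\pi_i(z)=\pi_i(-z)$.

Let $J_i$ be the threefold of $2$-jets of germs $(\CC,0)\to X_i$ with non-zero derivative, and let $\hat\pi_i(z)\in J_i$ be the jet of $\sigma\mapsto\pi_i(z+\sigma)$. Higher jets are algebraic functions of this one. Put $P_i=\CC\times J_i$, with coordinates $(z_i,p_i)$, and
\[
\mc L_i=\{(z,\hat\pi_i(z)): z\in\CC\setminus\RR\}\subset P_i .
\]
For a Shimura curve, the part of $\mc L_i$ over $\HH$ is the set of $2$-jets of local liftings of the period mapping. For $I\subset[n]=\{1,\dots,n\}$, a subscript $I$ denotes the corresponding product or tuple, and we write $P=P_{[n]}$ and $\mc L=\mc L_{[n]}$. If $V$ is an irreducible variety mapping to such a product, $V_I$ is the closure of its image in the factors indexed by $I$. We write $\td(\cdot)$ for the transcendence degree over $\CC$ of the subfield of $\CC(V)$ generated by the indicated coordinates.

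\begin{thm}\label{main}
Suppose that $X_1,\dots,X_n$ are pairwise incommensurable. Let $V\subset P$ be an irreducible subvariety such that
\[
\td(z_1,\dots,z_n,p_I)\geq n+2|I|\qquad\text{for all } I\subset[n].
\]
Then the points of $V\cap\mc L$ with $z\in\HH^n$ are Zariski dense in $V$.
\end{thm}

The hypothesis says that the unknowns $z_i$ are independent on $V$, and that no $k$ of the jets $p_i$ are subject to more than $k$ equations over $\CC(z)$. No genericity is assumed. For $V=\CC^n\times W$ it is exactly the broadness condition $\dim V_I\geq 3|I|$ of \cite{AK}.

\begin{cor}\label{coordinates}
Let $\varphi_1,\dots,\varphi_n$ be non-constant automorphic functions for cocompact Fuchsian groups, no two of which have commensurable conjugates in $\mathrm{PSL}_2(\RR)$. Let $R_1,\dots,R_n$ be any rational functions of $3n$ variables. Then the system
\[
\varphi_i''(z_i)=R_i\big((z_k,\varphi_k(z_k),\varphi_k'(z_k))_{1\leq k\leq n}\big),\qquad 1\leq i\leq n,
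\]
has solutions in $\HH^n$, and the corresponding arguments of the $R_i$ are Zariski dense in $\CC^{3n}$.
\end{cor}

The next theorem allows the arguments to depend on each other and on the jets, so that it applies to compositions of uniformizers. A \emph{minimal relation} of $V$ is the irreducible polynomial equation satisfied by a minimal algebraically dependent subset of $\{z_1,\dots,z_n\}$. It is \emph{real} if it can be written with real coefficients. Let $X_i^c$ be the complex conjugate of $X_i$.

\begin{thm}\label{second}
Suppose that $X_1,\dots,X_n,X_1^c,\dots,X_n^c$ are pairwise incommensurable. Let $V\subset P$ be irreducible, with $\dim V\geq 3n$ and $\dim V_I>3|I|$ for all non-empty $I\subsetneq[n]$. Suppose that no $z_i$ is constant on $V$ and that no minimal relation of $V$ is real. Then $V\cap\mc L$ is Zariski dense in $V$.
\end{thm}

The hypothesis on the curves holds for almost all $n$-tuples. The last two conditions on $V$ hold whenever $V$ dominates $\CC^n$. Both theorems are false if a curve is repeated.

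\begin{example}
Let $\pi_1=\pi_2$. Define $V\subset P_1\times P_2$ by requiring that $p_1$ be the reparametrization of $p_2$ by $\sigma\mapsto\lambda\sigma/(1+\sigma)$ for some $\lambda\in\CC^\times$. Then $V$ satisfies the conditions imposed on it in both theorems. At a point of $V\cap\mc L$ there would be a $\gamma\in\mathrm{PGL}_2(\RR)$ with $z_1+\sigma=\gamma(z_2+\lambda\sigma/(1+\sigma))$ for all $\sigma$. Taking $\sigma=-1$ shows that $z_1$ is real. Hence $V\cap\mc L=\varnothing$.
\end{example}

We do not prove the conjecture of \cite{AK} for $j$ itself. Our proof uses compactness, and it does not cover repeated factors, even for varieties which satisfy no Hecke relation.

\subsection{Some recent literature on existential closedness}
Without derivatives, varieties with dominant projection were treated by Eterovi\'c and Herrero \cite{EH} for $j$, and by Eterovi\'c and Zhao \cite{EZ} for Shimura varieties. With derivatives, systems of several equations have been solved in differentially closed fields by Aslanyan, Eterovi\'c, and Kirby \cite{AEK}, and after replacing the graph by its translates under a dense subgroup of $\mathrm{GL}_2(\CC)$ in \cite{AK}. Eterovi\'c and Scanlon \cite{ES} study likely intersections with dense families of special subvarieties. We know of no earlier result in the literature for arbitrarily many equations involving second derivatives on the graph itself.

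Several of our tools are borrowed. The passage from a limiting system at the boundary to exact solutions follows \cite{EH,EZ,AEM,A}. The use of Ax-Schanuel to obtain generic transversality follows \cite{AK,ES}. The triangular decomposition in the proof of Theorem \ref{second} is close to the one in \cite{A}. Pseudoconvexity is the known reason why two laminations of $\PP^2$ meet; see Forn{\ae}ss and Sibony \cite{FS}. The rescaling in Lemma \ref{dichotomy} is of the Zalcman-Brody type \cite{Z}, with the point selection usually attributed to Gromov.

\subsection{Strategy}
In Section \ref{jets} we describe a foliation of $J_i$ by curves, and a closed union of leaves $K_i\subset J_i$ on which the rescaled curve $\hat\pi_i(\HH)$ accumulates. Section \ref{AS} contains the form of Ax-Schanuel that we need.

In Section \ref{real} we show that a broad subvariety of $J_1\times\dots\times J_d$ meets $K_1\times\dots\times K_d$ densely. We impose the first $d-1$ conditions on a Zariski open subset, project to $J_d$, and let $\Sigma$ be the closed cone generated by the image. We prove that the complement of $\Sigma$ is pseudoconvex, which forces $\Sigma$ to meet $K_d$. We also prove that a point of $\Sigma\cap K_d$ yields an actual intersection. In both steps the difficulty lies at the points added by taking the closure. There we rescale. By Ax-Schanuel the limit is an algebraic problem with fewer factors, which is solved by induction.

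In Section \ref{proofs} we degenerate $V$ to infinity, solve the limiting problem on $\prod K_i$, and perturb to exact solutions.

\section{Foliated jet bundle of a compact hyperbolic curve}\label{jets}

When discussing a single curve we omit the index $i$. Let $G=\mathrm{PSL}_2(\CC)$ and $G_\RR=\mathrm{PSL}_2(\RR)$, and put
\[
u_t(\sigma)=\sigma+t,\qquad m_\lambda(\sigma)=\lambda\sigma,\qquad n_t(\sigma)=\sigma/(1+t\sigma).
\]
For $g\in G$ with $g(0)\in\HH$, let $[g]$ be the jet of $\pi\circ g$. This identifies $J$ with $\Gamma\bs\{g:g(0)\in\HH\}$, and $\hat\pi(z)=[u_z]$ for $z\in\HH$. Reparametrization gives algebraic actions $\lambda\cdot[g]=[gm_\lambda]$ of $\CC^\times$ and $[g]n_t=[gn_t]$ of $\CC$, with
\begin{equation}\label{weight}
(\lambda\cdot p)n_t=\lambda\cdot(p\,n_{t/\lambda}).
\end{equation}
The second action makes $J$ a principal $\CC$-bundle over the space $T^\times X$ of non-zero tangent vectors.

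The curves $\zeta\mapsto[gu_\zeta]$ foliate $J$, and the curves $\zeta\mapsto(\zeta,[gu_\zeta])$ foliate $\CC\times J$. These foliations are algebraic, because they are defined by the Schwarzian equation of $\pi$. The set $\mc L_i$ is a union of two leaves, and $\CC^\times$ permutes the leaves of $J$. We write $\delta$ for the local submersions defining the foliations. On $J$, $\delta[g]\in\CC^2$ is the first column of a lift of $g$ to $\mathrm{SL}_2(\CC)$. On $\CC\times J$, $\delta(z,[g])=gu_{-z}\in G$.

The union of the \emph{real leaves} is
\[
K=\delta^{-1}(\RR^2)=\{[gu_z]:g\in G_\RR,\ z\in\HH\}\subset J .
\]
It contains the compact manifold $N=\{[gu_\ii]:g\in G_\RR\}$, which maps bijectively to the unit tangent bundle of $X$. Since $y\cdot[gu_{x+\ii y}]=[gu_xm_yu_\ii]$, we have $K=\RR_{>0}\cdot N$. In particular $K$ maps onto $T^\times X$. Let $\DD$ be the unit disk. For $p=\lambda\cdot[gu_\ii]\in K$, with $\lambda>0$ and $g\in G_\RR$, the \emph{plaque} at $p$ is
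\[
\Delta_p:\DD\to K,\qquad \Delta_p(\zeta)=\lambda\cdot[gu_{\ii+\zeta}].
\]

\begin{lemma}\label{horocycle}
Let $\xi\in\RR$ and $g\in G_\RR$, and let $y_\nu>0$ tend to $0$. There are real $x_\nu\to\xi$ such that $y_\nu\cdot\hat\pi(x_\nu+y_\nu\zeta)\to[gu_\zeta]$ locally uniformly for $\zeta\in\HH$.
\end{lemma}

\begin{proof}
We have $y\cdot\hat\pi(x+y\zeta)=[u_xm_yu_\zeta]$ and $u_{\xi+sy}m_y=u_\xi m_yu_s$. The horocycle flow on the compact space $\Gamma\bs G_\RR$ is minimal \cite{He}. Hence for each $\epsilon>0$ all orbit segments of some fixed length are $\epsilon$-dense. We can therefore choose $s_\nu$ with $s_\nu y_\nu\to0$ and $\Gamma u_\xi m_{y_\nu}u_{s_\nu}\to\Gamma g$.
\end{proof}

\begin{lemma}\label{hull}
Let $\Sigma\subset J$ be non-empty, closed, and invariant under $\RR_{>0}$. If $J\setminus\Sigma$ is locally pseudoconvex, then $\Sigma\cap K\neq\varnothing$.
\end{lemma}

\begin{proof}
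Suppose that $\Sigma\cap K=\varnothing$. For $p\notin\Sigma$ let $R(p)=\inf\{|t|:pn_t\in\Sigma\}\in(0,\infty]$. Over a ball in $T^\times X$, the set $J\setminus\Sigma$ is a pseudoconvex open subset of $\CC^3$, and $R$ is the distance to its boundary in a fixed direction. So $-\log R$ is plurisubharmonic, with the value $-\infty$ allowed.

By \eqref{weight}, $R(\lambda\cdot p)=\lambda R(p)$ for $\lambda>0$. Also $R$ is bounded below on $N$. Hence
\[
-\log R([gu_z])\leq\log\im z+O(1)\qquad(g\in G_\RR,\ z\in\HH).
\]
On any half-disk based on $\RR$, the left side is subharmonic in $z$, is bounded above, and tends to $-\infty$ along the diameter. It is therefore identically $-\infty$. So no fiber of $J\to T^\times X$ through a point of $K$ meets $\Sigma$. These are all the fibers, a contradiction.
\end{proof}

We now compactify $J$. The quotient $Q=J/\CC^\times$ has the fiber coordinate $f''/(f')^2$, and is a torsor over $X$ under the canonical bundle $\omega_X$. It is the complement of a section $e$, with normal bundle $\omega_X^{-1}$, in a ruled surface $\ol Q$. The class $h=e+\omega_X$ is trivial on $e$ and nef, and $h-\epsilon e$ is ample for $0<\epsilon<1$. The variety $J$ is the $\CC^\times$-bundle of $\mc O(-h)|_Q$. Let $\ol J$ be the $\PP^1$-bundle over $\ol Q$ which completes $\mc O(-h)$. Its boundary consists of the zero section $D_0$, the section at infinity $D_\infty$, and the preimage $D_e$ of $e$.

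Let $H=[D_\infty]=[D_0]+h$. Then $H$ is nef, because $H|_{D_\infty}=h$. It is trivial on $D_0$ and on $D_\infty\cap D_e$, and on $D_e=e\times\PP^1$ it is pulled back from $\PP^1$. Moreover
\begin{equation}\label{ample}
H-\epsilon D_0-\epsilon^2D_e=(1-\epsilon)H+\epsilon(h-\epsilon e)
\end{equation}
is ample. The open set $J^+=\ol J\setminus(D_0\cup D_e)$ is a line bundle over $Q$ with zero section $D_\infty\cap J^+$, and $\lambda\in\CC^\times$ acts on its fibers by $\lambda^{-1}$.

\begin{definition}
An irreducible variety $Z$ with a morphism to $J_I$ is \emph{broad} if $\dim Z_{I'}\geq2|I'|$ for all $I'\subset I$.
\end{definition}

\begin{lemma}\label{degrees}
Let $F$ be an irreducible projective variety mapping to $\ol J_I$, of dimension $\sum_{i\in I}k_i$ with $k_i\in\{1,2\}$. Put $\mu=F\cdot\prod H_i^{k_i}$.
\begin{enumerate}
\item If all $k_i=2$, and the preimage of $J_I$ in $F$ is non-empty and broad, then $\mu>0$.
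\item Suppose that $\mu>0$, and that $F$ maps into $D_\infty$ in every factor with $k_i=1$. Then the generic point of $F$ maps to $J_I^+$, and $\dim F_{I'}\geq\sum_{i\in I'}k_i$ for all $I'\subset I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replacing the factors $H_i$ one at a time by the ample classes \eqref{ample} does not increase $\mu$. For ample classes, positivity of this multidegree is equivalent to the inequalities $\dim F_{I'}\geq\sum_{I'}k_i$, by \cite[Theorem A]{CCLMZ}.

(2) The product $H^2$ vanishes on $D_0$ and on $D_e$, and $H$ vanishes on $D_\infty\cap D_e$. The inequalities follow from the projection formula.
\end{proof}

We will use the following construction twice. Let $Y$ be a normal variety mapping to $\ol J_I$, generically into $J_I$. Let $F\subset Y$ be a prime divisor whose generic point maps to $J_I^+$, and let $\tau$ be a rational function with a simple zero along $F$. Let $a_i\geq0$ be the multiplicity of $F$ in the pullback of $D_\infty\subset\ol J_i$. Then
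\begin{equation}\label{rescale}
\wt p_i=\tau^{a_i}\cdot p_i
\end{equation}
is a morphism to $J_i$ near the generic point of $F$. The map $F\to\ol J_i$ equals $\wt p_i$ if $a_i=0$, and equals $\wt p_i$ followed by $J_i\to Q_i$ if $a_i>0$.

We also need a standard compactness statement. Limits of closed sets are taken in the local Hausdorff topology.

\begin{lemma}\label{bishop}
Consider a family of closed analytic subsets of a complex manifold which is, locally on the manifold, a globally subanalytic family. Let $A_\nu$ be $m$-dimensional irreducible components of members of this family. Then a subsequence converges to an analytic set $A$, which is empty or of pure dimension $m$.

Suppose that $B$ is an open set of smooth points of $A$, and that $F_\nu\to F$ are holomorphic maps to $\CC^m$ defined near $B$, with $F|_B$ an open embedding. Let $O\Subset F(B)$ be a domain. Then for large $\nu$, the part of $A_\nu\cap F_\nu^{-1}(O)$ near $B$ is a finite branched cover of $O$.
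\end{lemma}

\begin{proof}
The loci where the members have local dimension $m$ form a globally subanalytic family. Their volumes are locally bounded, by uniform finiteness \cite{DM} and the Cauchy-Crofton formula. The first assertion is then Bishop's theorem \cite{B}. For the second, take a thin tubular neighborhood of $B$. For large $\nu$ the set in question is non-empty, has pure dimension $m$, and is proper over $O$ with finite fibers.
\end{proof}

Finally, if $Z$ is irreducible and quasi-projective with $\dim Z\geq2$, a general hyperplane section of $Z$ is irreducible and meets any given non-empty open set. Its image under a given morphism $f$ has dimension $\min(\dim f(Z),\dim Z-1)$. We refer to this as \emph{slicing}.

\section{Ax-Schanuel for incommensurable curves}\label{AS}

From now on $X_1,\dots,X_n$ are pairwise incommensurable. We recall the following result in the case of a semisimple group; see also \cite[Section 3]{C}.

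\begin{thm}[{\cite[Theorem A]{BCFN}}]\label{BCFN}
Let $\mc G$ be a connected semisimple complex group. Consider a principal $\mc G$-bundle over a smooth irreducible variety, with an algebraic flat connection whose Galois group is $\mc G$. Let $U$ be an irreducible analytic subset of a leaf, with Zariski dense projection to the base. Then $\dim U^{\mathrm{Zar}}\geq\dim U+\dim\mc G$.
\end{thm}

In the next two lemmas, $Y$ is an irreducible variety with a morphism to $P_I$ or to $J_I$. We put $c=3$ in the first case and $c=2$ in the second.

\begin{lemma}\label{axschanuel}
Let $U\subset Y$ be an irreducible locally closed analytic set. Suppose that its projection to each factor is non-constant and lies in a leaf. Then $\dim U^{\mathrm{Zar}}\geq\dim U+c|I|$.
\end{lemma}

\begin{proof}
At a general point of $U$, the fibers of the morphism on $U^{\mathrm{Zar}}$ have their generic dimension and contain the fibers on $U$. So we may replace $U$ by a piece of its image. The case of $J_I$ follows from that of $P_I$ by adjoining the $|I|$ leaf parameters.

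Inverting jets identifies $P_i$ with an open subset of the principal $G$-bundle of $2$-jets of local biholomorphisms from $X_i$ to $\PP^1$. The foliation is a flat connection on this bundle with monodromy $\Gamma_i$. Let $B$ be a resolution of the Zariski closure of the image of $U$ in $X_I$. The monodromy $\rho_i:\pi_1(B)\to\Gamma_i$ has image $\Gamma_i'$ of finite index. By Theorem \ref{BCFN}, it suffices to show that $(\rho_i)_{i\in I}$ has Zariski dense image in $G^I$.

If not, Goursat's lemma gives $i\neq k$ and $g\in G$ with $\rho_k=g\rho_ig^{-1}$. Then $g$ preserves the limit set $\PP^1(\RR)$. If $g$ preserves $\HH$, then $X_i$ and $X_k$ are commensurable. Otherwise $g$ induces an antiholomorphic isomorphism $\Gamma_i'\bs\HH\to\Gamma_k'\bs\HH$. We then have two homotopic non-constant maps $B\to\Gamma_k'\bs\HH$, one holomorphic and one antiholomorphic. Their degrees on a general curve in $B$ have opposite signs, which is absurd.
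\end{proof}

\begin{lemma}\label{submersion}
Let $f=(f_1,\dots,f_m)$ be rational functions on $Y$, where $m\geq0$. Suppose that $\CC(Y_\Lambda)(f)$ has transcendence degree at least $c|\Lambda|+m$ for all $\Lambda\subset I$. Then $(\delta_I,f)$ is a submersion on a non-empty Zariski open subset of $Y$.
\end{lemma}

\begin{proof}
Let $U$ be the germ of the fiber of $(\delta_I,f)$ at a general point, and let $\Lambda$ be the set of factors in which $U$ is constant. Then $U$ lies in a general fiber of the map to $Y_\Lambda\times\CC^m$. Lemma \ref{axschanuel} gives
\[
\dim U+c|I\setminus\Lambda|\leq\dim Y-c|\Lambda|-m .
\]
So $(\delta_I,f)$ has rank $c|I|+m$. The condition is Zariski open because the foliations are algebraic.
\end{proof}

\section{Intersections with real leaves}\label{real}

\begin{thm}\label{realthm}
Let $Z$ be a broad variety over $J_I$. Then the points of $Z$ lying over $K_I$ are Zariski dense.
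\end{thm}

The proof is by induction on $|I|$, the case $I=\varnothing$ being trivial. We first record what the theorem gives for a variety with one extra dimension. Fix Riemannian metrics on the $J_i$.

\begin{lemma}\label{poles}
Assume Theorem \ref{realthm} for the index set $M$. Let $E$ be an irreducible variety over $J_M$ of dimension $2|M|+1$, with $\dim E_{M'}\geq2|M'|+1$ for all non-empty $M'\subset M$. Let $f$ be a non-constant regular function on $E$, and let $E^\circ\subset E$ be non-empty and Zariski open.
\begin{enumerate}
\item For every segment $\ell\subset\CC$ there is a point of $E^\circ$ over $K_M$, with $f\in\ell$, at which $(\delta_M,f)$ is a local biholomorphism.
\item For all $A,\theta>0$ there is an open set $B\subset E^\circ$ which $(\delta_M,f)$ maps biholomorphically onto a product of domains $O\times O'$, where $O$ meets $\RR^{2|M|}$ and $O'$ has diameter greater than $A$. Moreover, some translate under $\RR_{>0}^M$ of the image of $B$ in $J_M$ lies within distance $\theta$ of a point of $N_M$.
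\end{enumerate}
\end{lemma}

\begin{proof}
The components of all but finitely many fibers of $f$ are broad. By Lemma \ref{submersion}, we may assume that $(\delta_M,f)$ is a local biholomorphism on $E^\circ$. Applying Theorem \ref{realthm} to a general fiber over $\ell$ proves (1).

Let $Y$ be a normal projective model of $E$ mapping to $\ol J_M\times\PP^1$. By Lemma \ref{degrees}(1), the fibers of $f$ have positive intersection with $\prod H_i^2$. So the same holds for some component $F$ of $f^{-1}(\infty)$. Let $m$ be its multiplicity. After a finite cover, unramified at the generic point of $F$, we have $f=\tau^{-m}$, where $\tau$ has a simple zero along $F$. By Lemma \ref{degrees}(2), the map $\wt p$ of \eqref{rescale} is defined and makes an open subset of $F$ broad. By Theorem \ref{realthm} and Lemma \ref{submersion}, there is a point $w_0\in F$, smooth on $F$ and on $Y$, such that $\wt p(w_0)\in K_M$ and $\delta_M\circ\wt p|_F$ is a local biholomorphism at $w_0$. We choose it so that there are local coordinates $(w,\tau)$ on $Y$ at $w_0$.

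For $\epsilon>0$ put $\tau=\epsilon\sigma$. In the coordinates $(w,\sigma)$ we have
\[
\epsilon^{a_i}\cdot p_i=\sigma^{-a_i}\cdot\wt p_i(w,\epsilon\sigma)\longrightarrow\sigma^{-a_i}\cdot\wt p_i(w,0)\qquad(\epsilon\to0).
\]
For the limiting map, $(\delta_M,\sigma)$ is a local biholomorphism at $(w_0,1)$. So for small $\epsilon$, the map $(\delta_M(\epsilon^a\cdot p),\sigma)$ identifies a neighborhood of $(w_0,1)$ with a fixed small polydisk, centered at a real point. On this neighborhood the oscillation of $f=(\epsilon\sigma)^{-m}$ tends to infinity as $\epsilon\to0$. Fix $\epsilon$, and then a general real value of $\delta_M$. The corresponding $\sigma$-disk leaves $E^\circ$ only at a discrete set. Take a large relatively compact subdomain avoiding this set, and a small neighborhood of the chosen value of $\delta_M$. This gives $B$.
\end{proof}

We now set up the inductive step. Let the index set be $I\cup\{d\}$, where $I=\{1,\dots,d-1\}$. After passing to the image and slicing, we may assume that $Z\subset J_I\times J_d$ is closed of dimension $2d$. Let $Z^\circ$ be any non-empty smooth Zariski open subset on which $\delta$ is a local biholomorphism. We must find a point of $Z^\circ$ in $K_I\times K_d$. It is enough to do so for one \emph{translate} $Z'=\lambda\cdot Z$, with $\lambda\in\RR_{>0}^d$ and $Z'^\circ=\lambda\cdot Z^\circ$.

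A \emph{partial solution} of $Z'$ is a point $v\in Z'^\circ$ with $v_I\in K_I$. Its \emph{sheet} is the germ at $v_d$ of the projection to $J_d$ of the fiber of $\delta_I$ through $v$. It is a smooth surface transverse to the foliation. Put
\[
\Sigma=\ol{\{v_d: v\text{ is a partial solution of a translate of }Z\}}\subset J_d .
\]
This set is invariant under $\RR_{>0}$, and it is non-empty by induction.

Let $U\subset J_d$ be a relatively compact coordinate ball, identified with a ball in $\CC^3$. Write $a=(s,s')$ for the coordinates on $\CC^2$. For an injective affine map $\alpha:\CC^2\to\CC^3$, let $\mc Y(Z',\alpha)$ be the set of pairs $(a,v)$ such that $v$ is a partial solution of $Z'$, $v_d=\alpha(a)\in U$, and $\alpha$ is transverse to the sheet of $v$. For such a pair, the analytic set
\begin{equation}\label{curve}
\{(\zeta,a')\in\DD^I\times\alpha^{-1}(U):(\Delta_{v_I}(\zeta),\alpha(a'))\in Z'\}
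\end{equation}
is a smooth curve near $(0,a)$. Let $C(a,v)$ be its irreducible component through this point. All but countably many points of $C(a,v)$ give elements of $\mc Y(Z',\alpha)$. Define $r(a,v)>0$ to be the supremum of $|a'-a|$ on the irreducible component through $(0,a)$ of the part of \eqref{curve} where all $|\zeta_i|<1/2$. These objects do not change when the factors in $I$ are rescaled by positive numbers.

\begin{lemma}\label{limit}
Let $Z_\nu$ be translates of $Z$, and let $(a_\nu,v_\nu)\in\mc Y_\nu=\mc Y(Z_\nu,\alpha_\nu)$. Suppose that $\alpha_\nu$ converges to an affine map $\alpha$, not necessarily injective, that $a_\nu\to a_\infty$, and that $r(a_\nu,v_\nu)>\rho>0$. Suppose that $\alpha$ maps the closed ball of radius $\rho$ about $a_\infty$ into $U$. After passing to a subsequence, there are an irreducible analytic curve $C_0$ and a non-constant holomorphic map $a:C_0\to\alpha^{-1}(U)$, whose image meets this ball, with the following properties.
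\begin{enumerate}
\item If $\alpha\circ a$ is non-constant, then its image lies in $\Sigma$ and does not lie in a leaf.
\item If $\alpha\circ a$ is constant, then for every $A$ there is an $A'$ such that, for large $\nu$, the set $\mc Y_\nu$ has a point with $|a|\leq A'$ and $r>A$.
\item If $\alpha\circ a$ and $s'$ are constant on $C_0$, then for every segment $\ell$ and all large $\nu$, the set $\mc Y_\nu$ has a point with $s\in\ell$ and with $s'$ arbitrarily close to that constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $(v_\nu)_I\in N_I$. Since $N_I$ is compact, we may assume that these points converge, and hence that their plaques $\Delta_\nu$ converge. All the sets below belong to families as in Lemma \ref{bishop}, with parameters $\lambda$, $\alpha$, and a point of $N_I$. We always adjoin the coordinate $w=\alpha_\nu(a)\in U$, so that the ambient space does not depend on $\nu$.

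We may assume that $C_\nu=C(a_\nu,v_\nu)$ converges to a curve $C$. Each $C_\nu$ contains a path from $(0,a_\nu)$ to a point with $|a-a_\nu|=\rho$, along which $|\zeta_i|\leq1/2$ and $|a-a_\nu|\leq\rho$. A limit of these paths is a continuum in $C$ on which $a$ is not constant. It meets only finitely many components of $C$, so $a$ is non-constant on one of them, say $C_0$. Let $M$ be the set of $i\in I$ such that $\zeta_i$ is non-constant on $C_0$, and let $\Lambda=I\setminus M$.

(1) General points of $C_\nu$ are partial solutions, so $\alpha(a(C_0))\subset\Sigma$. Consider the irreducible component of
\[
\{(\zeta_\Lambda,p_M,p_d)\in\DD^\Lambda\times\ol J_M\times\ol J_d:(\Delta_\nu(\zeta_\Lambda),p_M,p_d)\in\ol{Z_\nu}\}
\]
through the point given by $v_\nu$. It has dimension $2|M|+2$ and contains the image of $C_\nu$. Pass to a limit. The image of $C_0$ lies in a single fiber of the limit over $\DD^\Lambda$. This fiber is compact, hence algebraic by Chow's theorem, and has dimension at most $2|M|+2$. If $\alpha(a(C_0))$ were in a leaf, Lemma \ref{axschanuel} would give dimension at least $2(|M|+1)+1$.

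(2), (3) Let $\mc Z_\nu$ be the irreducible component through $(a_\nu,v_\nu)$ of the set of
\[
(\zeta_\Lambda,w,p_M,a)\in\DD^\Lambda\times U\times\ol J_M\times\PP^2
\]
such that $a\in\CC^2$, $w=\alpha_\nu(a)$, and $(\Delta_\nu(\zeta_\Lambda),p_M,w)\in\ol{Z_\nu}$. This set is closed because $\alpha_\nu$ is injective. By transversality, $\dim\mc Z_\nu=2|M|+1$. Call a point of $\mc Z_\nu$ \emph{bad} if it does not lie over $Z_\nu^\circ$, or if $\alpha_\nu$ is not transverse there to the projection of the fiber of $\delta_I$. Since $\mc Z_\nu$ is irreducible, the bad points form a countable union of complex manifolds of dimension at most $2|M|$. A point which is not bad, and has $p_M\in K_M$, gives an element of $\mc Y_\nu$.

Let $\mc Z$ be a limit of the $\mc Z_\nu$. The image of $C_0$ lies in a single fiber of $\mc Z$ over $\DD^\Lambda\times U$, which is again algebraic. Let $E$ be the Zariski closure of this image in $J_M\times\CC^2$. Lemma \ref{axschanuel} gives $\dim E\geq2|M|+1$, and $\dim E_{M'}\geq2|M'|+1$ for non-empty $M'\subset M$. Therefore the closure of $E$ is a component of $\mc Z$, and Lemma \ref{poles} applies to $E$ by induction. Let $E^\circ$ be the set of points of $E$ at which $\mc Z$ is smooth. It is Zariski open by Chow's theorem.

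For (3), apply Lemma \ref{poles}(1) with $f=s$ and a segment interior to $\ell$. By Lemma \ref{bishop}, near the resulting point the map $(\delta_M,s)$ sends $\mc Z_\nu$ onto a fixed open set which meets $\RR^{2|M|}\times\ell$. The image of the bad points meets $\RR^{2|M|}\times\ell$ in a null set. This proves (3).

For (2), let $f$ be a coordinate of $a$ which is non-constant on $E$. Apply Lemma \ref{poles}(2) with $2A$ in place of $A$. After shrinking $O$ and $O'$ slightly, the part of $\mc Z_\nu$ near $B$ is a branched cover of $O\times O'$. For almost every real point of $O$, the curve above it has only countably many bad points. An irreducible component of this curve maps onto $O'$. If $\theta$ is small and $\nu$ is large, this component lies in the part $|\zeta_i|<1/2$ of the plaques at any of its points. So at any of its points which is not bad, $r$ is at least half the diameter of $O'$. The coordinate $a$ is bounded there independently of $\nu$.
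\end{proof}

\begin{lemma}\label{dichotomy}
Let $(0,v_\nu)\in\mc Y_\nu=\mc Y(Z_\nu,\alpha_\nu)$, where
\[
\alpha_\nu(s,s')=w_\nu+sb_\nu+s'b_\nu',\qquad w_\nu\to q\in U,\quad b_\nu\to0,\quad b'_\nu\to b'\neq0 .
\]
Let $\ell\subset\CC$ be a segment and let $\eta>0$ be small. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] For infinitely many $\nu$, the set $\mc Y_\nu$ has a point with $s\in\ell$ and $|s'|\leq\eta$.
\item[(b)] $\Sigma$ contains a point $q+s'b'$ with $0<|s'|\leq\eta$, and $(q+\CC b')\cap U$ does not lie in a leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_\nu$ be the supremum of $r$ on the part of $\mc Y_\nu$ where $|a|\leq\eta/2$. We claim that $\rho_\nu$ does not tend to $0$. Suppose it does, and choose $A_\nu\to\infty$ with $A_\nu\rho_\nu\to0$. Start at $(0,v_\nu)$. Whenever possible, move from the current point $(a,v)$ to a point $(a',v')\in\mc Y_\nu$ with
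\[
|a'-a|\leq A_\nu r(a,v),\qquad r(a',v')>2r(a,v).
\]
The total displacement is at most $2A_\nu\rho_\nu<\eta/2$, so $r$ stays at most $\rho_\nu$ and the process stops. Let $a_\nu^*$ and $r_\nu$ be the final values of $a$ and $r$. The maps $a\mapsto\alpha_\nu(a_\nu^*+r_\nu a)$ converge to the constant $q$. For these maps we have $r=1$ at a point over the origin, and $r\leq2$ at all points with $|a|\leq A_\nu$. This contradicts Lemma \ref{limit}(2), and proves the claim.

So along a subsequence there are points of $\mc Y_\nu$ with $|a|\leq\eta/2$ and $r>\rho$, for some $0<\rho<\eta/4$. Apply Lemma \ref{limit} to them, with $\alpha(s,s')=q+s'b'$. If $s'$ is constant on $C_0$, part (3) gives (a). Otherwise part (1) gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{realthm}]
We first show that $J_d\setminus\Sigma$ is locally pseudoconvex. Suppose not. By \cite[Theorem 4.1.25]{Ho}, there are a point $q\in\Sigma$ and a smooth real function $\psi$ near $q$, with $\psi(q)=0$, $d\psi(q)\neq0$, and $\psi\leq0$ on $\Sigma$, whose Levi form is positive on some complex tangent vector of $\{\psi=0\}$ at $q$. Choose holomorphic coordinates centered at $q$, with standard basis $e_1,e_2,e_3$, such that $d\psi(0)$ is the real part of the first coordinate and
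\[
\psi(s'e_2)>0\qquad\text{for small } s'\neq0 .
\]
Take partial solutions $v_\nu$ with $w_\nu=(v_\nu)_d\to0$, and positive numbers $\beta_\nu\to0$ with $w_\nu=o(\beta_\nu)$. Choose $b_\nu=\beta_\nu e_1+o(\beta_\nu)$ and $b_\nu'=e_2+o(\beta_\nu)$ so that $\alpha_\nu$ is transverse to the sheet of $v_\nu$. Let $\ell=[1,2]$. For $s\in\ell$ and $|s'|\leq\eta$ we have
\[
\psi(\alpha_\nu(s,s'))=\psi(s'e_2)+s\beta_\nu(1+O(\eta))+o(\beta_\nu),
\]
which is positive when $\eta$ is small and $\nu$ is large. So both alternatives of Lemma \ref{dichotomy} fail, a contradiction.

By Lemma \ref{hull}, there is now a point $q\in\Sigma\cap K_d$. Choose coordinates $\CC^2\times\CC$ near $q$ whose first two components are $\delta_d$. Take partial solutions $v_\nu$ with $w_\nu=(v_\nu)_d\to q$, and put $y_\nu=\im\delta_d(w_\nu)\in\RR^2$. Then $y_\nu\to0$. If some $y_\nu$ is zero, we are done. Otherwise put $b_\nu=(y_\nu,0)$ and $b_\nu'=e_3$. The map $\alpha_\nu$ is transverse to the sheet of $v_\nu$, because $e_3$ is tangent to the leaves. For the same reason, alternative (b) of Lemma \ref{dichotomy} fails. Take $\ell\subset\{\im s=-1\}$. Then (a) gives a partial solution at which $\delta_d$ is real, as required.
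\end{proof}

\section{Proofs of main theorems and corollary}\label{proofs}

We first pass from real leaves to exact solutions. We allow parameters, which will be needed for Theorem \ref{second}. Let $\mc T$ be a smooth irreducible quasi-projective variety. Call an irreducible closed subvariety $\mc W\subset\mc T\times J_I$ a \emph{broad family} if it dominates $\mc T$ and the components of its general fiber are broad of dimension $2|I|$.

\begin{lemma}\label{degenerate}
Let $\mc W$ be a broad family. There are a broad family $\mc W'$ and $\lambda_\nu\in\RR_{>0}^I$, all of whose coordinates tend to $0$, such that every point of $\mc W'$ is a limit of points of $\lambda_\nu\cdot\mc W$.
\end{lemma}

\begin{proof}
Fix $i\in I$, and let $Y$ be the normalization of the closure of $\mc W$ in $\mc T\times\ol J_I$. By Lemma \ref{degrees}(1), $\prod H_k^2$ is positive on the general fiber of $Y$. Since $H_i=[D_\infty]$, there is a prime divisor $F\subset Y$ over $D_\infty\subset\ol J_i$, dominating $\mc T$, such that $H_i\prod_{k\neq i}H_k^2$ is positive on its general fiber. By Lemma \ref{degrees}(2), we can form $\wt p$ as in \eqref{rescale}. Here all $a_k\geq0$, and $a_i>0$. Let $\mc W_1$ be the closure of the image of the rational map over $\mc T$
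\[
F\times\CC^\times\dashrightarrow\mc T\times J_I,\qquad(w,\sigma)\mapsto(\sigma^{-a_k}\cdot\wt p_k(w))_{k\in I}.
\]
Taking $\tau=\epsilon\sigma$ shows that every point of $\mc W_1$ is a limit of points of $\epsilon^a\cdot\mc W$ as $\epsilon\to0^+$.

Over a general point of $\mc T$, the variety $(\mc W_1)_{I'}$ dominates $F_{I'}$. If $i\notin I'$, then $F_{I'}$ has dimension at least $2|I'|$. If $i\in I'$, then it has dimension at least $2|I'|-1$, and the fibers of the dominating map contain the non-trivial orbits of $\sigma$. So $\mc W_1$ is a broad family. Repeat the construction for each index in turn, and take a diagonal sequence.
\end{proof}

\begin{lemma}\label{exact}
Let $T\subset\mc T$ be a Zariski dense locally closed complex submanifold, identified by coordinates $(t_i)_{i\in S}$ with a polydisk centered at a real point. Let $I\subset S$, and let $\mc W\subset\mc T\times J_I$ be a broad family. Then the points $(t,p)\in\mc W$ with
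\[
t\in T,\qquad t_k\in\RR\ \ (k\in S\setminus I),\qquad t_i\in\HH,\ \ p_i=\hat\pi_i(t_i)\ \ (i\in I)
\]
are Zariski dense in $\mc W$.
\end{lemma}

\begin{proof}
Let $\mc B\subsetneq\mc W$ be Zariski closed, and take $\mc W'$ and $\lambda_\nu$ as in Lemma \ref{degenerate}. Apply Lemma \ref{bishop} in a projective compactification of $\mc T\times J_I$. We may assume that $\lambda_\nu\cdot\mc W$ and $\lambda_\nu\cdot\mc B$ converge to algebraic sets $\mc W_\infty$ and $\mc B_\infty$. Then $\mc W'$ is a component of $\mc W_\infty$, and $\dim\mc B_\infty<\dim\mc W'$. By Lemma \ref{submersion}, there is a non-empty Zariski open subset $\mc W''\subset\mc W'\setminus\mc B_\infty$, consisting of smooth points of $\mc W_\infty$, on which the map to $\mc T$ together with $\delta_I$ is a local biholomorphism.

The real points of $T$ are Zariski dense in $\mc T$. By Theorem \ref{realthm}, we can therefore find $(\xi,p^0)\in\mc W''$ with $\xi\in T$ real and $p^0\in K_I$. Write $p_i^0=[g_iu_{\zeta_i^0}]$ with $g_i\in G_\RR$. Apply Lemma \ref{horocycle} to $\xi_i$, $g_i$, and $y_\nu=\lambda_{\nu,i}$. For $\zeta$ near $\zeta^0$, put
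\[
t_k=\xi_k\ \ (k\notin I),\qquad t_i=x_{\nu,i}+\lambda_{\nu,i}\zeta_i,\quad p_i=\lambda_{\nu,i}\cdot\hat\pi_i(t_i)\ \ (i\in I).
\]
These parametrized submanifolds converge to $\zeta\mapsto(\xi,([g_iu_{\zeta_i}])_i)$. The limit has dimension complementary to that of $\mc W_\infty$, and meets it transversally at $(\xi,p^0)$. By Lemma \ref{bishop}, applied to local equations of these submanifolds, they meet $\lambda_\nu\cdot(\mc W\setminus\mc B)$ for large $\nu$. Undoing the scaling gives the required point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By slicing we may assume that $\dim V=3n$. Then $V$ is a broad family over $\mc T=\CC^n$. Apply Lemma \ref{exact} with $T$ a polydisk and $I=S=[n]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coordinates}]
Pass to torsion-free subgroups of finite index. Then $\varphi_i=x_i\circ\pi_i$ for a rational function $x_i$ on $X_i$. Composition with $x_i$ sends $\hat\pi_i$ to $(\varphi_i,\varphi_i',\varphi_i'')$. It is finite \'etale over the part of $\CC^3$ where the first coordinate is not a critical value and the second is non-zero. Let $V$ be the closure of a component of the preimage of the graph of $(R_1,\dots,R_n)$ over this open set. The $3n$ arguments of the $R_i$ are algebraically independent on $V$, so Theorem \ref{main} applies.
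\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Slicing preserves the hypotheses and the closure of the projection to $\CC^n$, so we may assume that $\dim V=3n$. Choose $S\subset[n]$ maximal such that
\begin{equation}\label{hall}
\td(z_I,p_I,z_S)\geq3|I|+|S\setminus I|\qquad\text{for all }I\subset[n].
\end{equation}
The empty set has this property. Let $\kappa_I$ be the algebraic closure of $\CC(z_I,p_I,z_S)$ in $\CC(V)$. Call $I$ \emph{critical} if equality holds in \eqref{hall}. By submodularity of transcendence degree, if $I$ and $I'$ are critical, then so are $I\cup I'$ and $I\cap I'$, and $\kappa_I$ and $\kappa_{I'}$ are algebraically independent over $\kappa_{I\cap I'}$. Fix a maximal chain of critical sets from $\varnothing$ to $[n]$.

Let $A\subsetneq A'$ be consecutive members of the chain. We claim that either $A'\setminus A\subset S$, or $A'=A\cup\{k\}$ with $k\notin S$ and $z_k\in\kappa_A$. Indeed, let $k\in A'\setminus(A\cup S)$. By maximality of $S$, there is a critical set $I$ with $k\notin I$ and $z_k\in\kappa_I$. Then $z_k\in\kappa_{I\cap A'}$. The critical set $A\cup(I\cap A')$ omits $k$, so it equals $A$. Thus $z_k\in\kappa_A$. It follows that $A\cup\{k\}$ is critical, which proves the claim.

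We show by induction along the chain that the following set is Zariski dense in a smooth quasi-projective model $\mc T_A$ of $\kappa_A$:
\begin{equation}\label{partial}
\{(z_A,p_A)\in\mc L_A,\quad z_k\in\RR\text{ for }k\in S\setminus A\}.
\end{equation}
This is clear for $A=\varnothing$, and for $A=[n]$ it is the theorem.

Assume it for $A\neq[n]$, and put $t=z_{S\setminus A}$. For $\Lambda\subset A$, inequality \eqref{hall} gives $\td(z_\Lambda,p_\Lambda,t)\geq3|\Lambda|+|S\setminus A|$. The hypotheses of the theorem give $\td(z_\Lambda,p_\Lambda,z_k)\geq3|\Lambda|+1$ for every $k$. By Lemma \ref{submersion}, we can choose a point of \eqref{partial} at which $(\delta_A,t)$ is a local biholomorphism, and at which $(\delta_A,z_k)$ is a submersion for each $z_k\in\kappa_A$. Let $T$ be a small piece of the fiber of $\delta_A$ through this point. It lies over $\mc L_A$, and we may assume that $t$ identifies it with a polydisk centered at a real point. Each $z_k\in\kappa_A$ is non-constant on $T$. By Lemma \ref{axschanuel}, $T$ is Zariski dense in $\mc T_A$.

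Suppose first that $I=A'\setminus A\subset S$. By \eqref{hall}, the closure of the image of $V$ in $\mc T_A\times J_I$ is a broad family. Lemma \ref{exact} gives the assertion for $A'$.

Suppose next that $A'=A\cup\{k\}$ with $z_k\in\kappa_A$. We claim that $z_k$ is not real at all real points of $T$. Regard $\kappa_A$ as a field of meromorphic functions on $T$, and let $\kappa_A^c$ be the field of functions $t\mapsto\ol{f(\bar t)}$ with $f\in\kappa_A$. The conjugates of the maps $(z_i,p_i)$, for $i\in A$, take values in leaves for the curves $X_i^c$. Apply Lemma \ref{axschanuel} to the $2|A|$ curves $X_i$ and $X_i^c$. It shows that $\kappa_A\kappa_A^c$ has transcendence degree at least $6|A|$ over $\CC(t)$. So the two fields are algebraically independent over $\CC(t)$. If $z_k$ were real at real points, it would belong to both, and so would be algebraic over $\CC(t)$. Its irreducible equation over $\CC[t]$ would be a real minimal relation of $V$. This proves the claim.

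Shrink $T$ about a real point at which $z_k\notin\RR$. Then $p_k=\hat\pi_k(z_k)$ is holomorphic on $T$. By Lemma \ref{axschanuel}, its graph is Zariski dense in $\mc T_A\times J_k$, and so is the part of the graph over the real points. Since $\kappa_{A'}$ is a finite extension of $\CC(\mc T_A\times J_k)$, this gives the assertion for $A'$.
\end{proof}

\end{document}
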